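# Age-Optimality of Preemptive LGFS through First Delivery Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedewy, Sun, and Shroff proved that, in a multi-server queue with exponential service times, the preemptive Last-Generated, First-Serve (LGFS) policy with replication minimizes the age process in stochastic order. We give a shorter proof. For any time $x$, we identify a random time, common to all policies, before which no policy can deliver a packet generated after $x$, and at which LGFS delivers one. The theorem follows without a state vector, an induction over events, or a reduction to work-conserving policies. It is proved at full strength: (i) generation and arrival times are arbitrary, (ii) so are the number of servers, the replication degree, and the buffer size, and (iii) the competing policy may idle and may know future arrivals.

## I. Introduction

Monitoring and control systems act on the newest measurement they have received. If that measurement, at time $t$, was generated at time $U(t)$, its staleness is the *age of information* [3], [4]

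$$\Delta(t)=t-U(t).$$

The main theorem of Bedewy, Sun, and Shroff [1] says how to schedule updates on $m$ exponential servers when a packet may occupy up to $r$ of them. Serving the newest packets first, with preemption and as much replication as allowed, minimizes the entire age process. Their proof couples this policy with a work-conserving competitor and assigns each system a state vector with $m+1$ coordinates. Four lemmas then carry an inequality between the two vectors through all arrivals and departures. Idling policies are handled by a separate remark.

We keep their coupling and replace the rest. Fix a time $x$, and call a packet *fresh* if it was generated after $x$. Once $N$ fresh packets have arrived, no policy can have more than $\min\{m,rN\}$ servers working on them. LGFS has exactly that many until it first delivers one. This count leads to the following contributions:

- We give a self-contained proof of the optimality theorem (Theorem 1) from one elementary lemma. The same argument covers idling policies and finite buffers.
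- We read off the optimal age distribution at every time, for arbitrary generation and arrival times (Corollary 2).

Section II reviews earlier work, and Section III sets up the model. The results appear in Section IV, followed by conclusions in Section V and the proof in Appendix A.

## II. Related Work

The theorem was first proved for $r=1$ in [2] and then for all $r$ in [1]. Sample-path comparisons of the same kind were developed for multihop networks in [5] and for multiple flows in [6], [7]. The earlier proofs of the theorem known to us all use forward induction on a pair of system states.

Several of our ingredients are borrowed. Matching the servers of two systems by the freshness of their packets is the coupling of [1], [2]. We realize it by standard uniformization [10]. Our count of servers is a threshold form of the bound by ordered generation times in [1, Appendix A]. First delivery times appear in [1, Appendix B], where they are used for a different result on New-Better-than-Used service. Reducing an ordering question to two classes by a threshold is familiar from the zero–one principle for sorting networks [11]. The step added here is to determine each first delivery time of LGFS directly from the input and the clock, so that two evolving states never have to be compared.

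For Poisson arrivals without replication, the mean age of parallel servers that preempt the stalest packet was computed in [8], and its stationary distribution in [9]. Corollary 2 complements these analyses with a transient formula for any input and any $r$.

## III. Model and Formulation

### A. Notations and Definitions

A set $A\subseteq\mathbb R^n$ is *upper* if increasing coordinates of a point of $A$ keeps it in $A$.

**Definition 1 (Stochastic ordering of processes [12]).** We write $X\le_{\rm st}Y$ if

$$\mathbb P\{(X(t_1),\dots,X(t_n))\in A\}\le \mathbb P\{(Y(t_1),\dots,Y(t_n))\in A\}$$

for all $0\le t_1<\dots<t_n$ and all measurable upper sets $A$.

### B. Queueing System Model

The model is that of [1]. There are $m$ servers and a buffer of size $B\in\{0,1,\dots,\infty\}$, all initially empty. Packet $i$ is generated at time $s_i\ge0$ and arrives at time $a_i\ge s_i$. These times are arbitrary, and packets may arrive out of order. As is implicit in [1], a bounded interval contains finitely many arrivals.

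Up to $r$ servers may work on replicas of one packet, where $1\le r\le m$. When one replica finishes, the packet is delivered and its other replicas are cancelled. Service times are i.i.d. exponential with rate $\mu$, independent of the input. We collect the parameters in $\mathcal I=\{B,m,r,(s_i,a_i)_{i\ge1}\}$.

### C. Scheduling Policy

A policy assigns packets to servers and decides which packets to drop. Its assignment at time $t$ is determined by $\mathcal I$, an independent random seed, and the service completions before $t$. Thus it may preempt, idle, randomize, and use future arrival times. As in [1], it cannot see a service time in advance. The set of these policies is $\Pi_r$.

**Definition 2 (Preemptive LGFS with replication [1, Sec. IV-A]).** At every moment, policy $P$ takes the packets present in decreasing order of generation time and gives each one $r$ servers, or as many as remain. Packets left without a server wait in the buffer. If the buffer overflows, any rule may choose which of them to drop. Ties may also be broken by any rule.

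### D. Age Performance Metric

Let $U_\pi(t)$ be the largest generation time delivered by policy $\pi$ up to and including time $t$, or $0$ if nothing has been delivered. The age process is $\Delta_\pi(t)=t-U_\pi(t)$, $t\ge0$.

**Definition 3 (Non-decreasing functional).** A functional $g$ is *non-decreasing* if $g(\Delta)\le g(\Delta')$ whenever $\Delta(t)\le\Delta'(t)$ for all $t$.

An example is $\frac1T\int_0^T h(\Delta(t))\,dt$ with $h$ non-decreasing.

## IV. Age-Optimality Results of the LGFS Policy

### A. Exponential Service Time Distribution

**Theorem 1 (Bedewy, Sun, and Shroff [1]).** *With i.i.d. exponential service times, every $\mathcal I$ and every $\pi\in\Pi_r$ satisfy*

$$[\Delta_P\mid\mathcal I]\le_{\rm st}[\Delta_\pi\mid\mathcal I].\tag{1}$$

*Moreover, for every non-decreasing functional $g$ for which the expectations exist,*

$$\mathbb E[g(\Delta_P)\mid\mathcal I]=\min_{\pi\in\Pi_r}\mathbb E[g(\Delta_\pi)\mid\mathcal I].\tag{2}$$

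*Proof.* The argument is in Appendix A. ∎

The proof also identifies the optimal process. For $x\ge0$, let

$$N_x(t)=\#\{i: s_i>x,\ a_i\le t\}$$

count the packets generated after $x$ that have arrived by time $t$.

**Corollary 2.** *In the setting of Theorem 1, the law of $\Delta_P$ does not depend on $B$ or on the dropping rule. For $0\le x\le t$,*

$$\mathbb P\{\Delta_P(t)\ge t-x\mid\mathcal I\}=\exp\Big(-\mu\int_x^t\min\{m,rN_x(u)\}\,du\Big).\tag{3}$$

*Proof.* This is derived at the end of Appendix A. ∎

The independence of $B$ was already observed in [1].

### B. Discussion

*1) Idling.* The only fact used about the competing policy's assignments is that a packet must have arrived to be served and occupies at most $r$ servers. Work conservation therefore plays no role.

*2) Obsolete packets.* The proof applies the rule of Definition 2 only to packets generated after $U_P(t)$. It therefore covers implementations that treat the other packets differently, provided those packets have lower priority.

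## V. Conclusions

For exponential servers, the optimality of preemptive LGFS reduces to counting how many servers can hold packets generated after a given time. The same count gives the optimal age distribution. We have not revisited the results of [1] on New-Better-than-Used service, throughput, or delay.

## Appendix A: Proof of Theorem 1

Fix $\mathcal I$.

*Step 1: A common clock.* By memorylessness, each server can be driven by an independent Poisson clock of rate $\mu$, whose ticks complete the replica in service, if there is one. Merging the $m$ clocks gives a Poisson process $T_1<T_2<\cdots$ of rate $m\mu$, with each tick sent to an independent, uniformly chosen server. We discard the null event that a tick coincides with an arrival.

We make the uniform choices as follows. Let $J_1,J_2,\dots$ be i.i.d. uniform on $\{1,\dots,m\}$, independent of the tick times and the seeds. For a given policy, list its servers at $T_n$ in decreasing order of the generation times of their packets, with idle servers last and ties broken by server index. **Send tick $n$ to the $J_n$-th server on this list.**

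Given the seed, all tick times, and $J_1,\dots,J_{n-1}$, both the list and the earlier choices are fixed, while $J_n$ is uniform. Hence the chosen servers are i.i.d. uniform and independent of the tick times and the seed, so the policy has its correct law. We run all policies with the same $(T_n,J_n)_{n\ge1}$.

*Step 2: First delivery times.* For $x\ge0$, define

$$\tau_x=\min\{T_n: J_n\le rN_x(T_n)\},\qquad \min\emptyset=\infty.$$

This time does not depend on the policy.

**Lemma 3.** *On every sample path and for every $x\ge0$:*

*(a) no policy in $\Pi_r$ delivers a packet generated after $x$ before time $\tau_x$;*

*(b) if $\tau_x<\infty$, policy $P$ delivers such a packet by time $\tau_x$.*

*Proof.* Call a packet *fresh* if it was generated after $x$. Let $k_n$ be the number of servers holding fresh packets when tick $n$ occurs. These servers head the list, so

$$\text{tick } n \text{ delivers a fresh packet}\iff J_n\le k_n.\tag{4}$$

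(a) Under any policy, $k_n\le rN_x(T_n)$. If $T_n<\tau_x$, then $J_n>rN_x(T_n)\ge k_n$, and (4) rules out a fresh delivery.

(b) Let $\tau_x=T_n$, and suppose that $P$ has delivered no fresh packet before $T_n$. There are two cases.

- If $P$ has dropped no fresh packet, all $N_x(T_n)$ of them are present. They have priority over all other packets, so $k_n=\min\{m,rN_x(T_n)\}\ge J_n$.
- Otherwise, consider the last drop of a fresh packet before $T_n$. That packet had no server, so all $m$ servers held fresh packets. Those packets have been neither dropped nor delivered since, so fresh packets still fill all servers, and $k_n=m\ge J_n$.

In both cases, (4) shows that tick $n$ delivers a fresh packet. ∎

*Proof of Theorem 1.* Fix a sample path and a time $t$, and put $x=U_P(t)$. Policy $P$ has delivered nothing generated after $x$ by time $t$, so $\tau_x>t$ by Lemma 3(b). Lemma 3(a) then gives $U_\pi(t)\le x$. Hence

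$$\Delta_P(t)\le\Delta_\pi(t)\qquad\text{for all } t\ge0.$$

Consequently, whenever $(\Delta_P(t_1),\dots,\Delta_P(t_n))$ lies in an upper set, so does $(\Delta_\pi(t_1),\dots,\Delta_\pi(t_n))$. Also, $g(\Delta_P)\le g(\Delta_\pi)$ for every non-decreasing $g$. Taking probabilities gives (1). Taking expectations gives (2), since $P\in\Pi_r$. ∎

*Proof of Corollary 2.* Applying both parts of Lemma 3 to $P$ shows that $U_P(t)\le x$ if and only if $\tau_x>t$. So $\Delta_P$ is determined by the times $\tau_x$, which involve neither $B$ nor the dropping rule.

The ticks with $J_n\le rN_x(T_n)$ are obtained by independently keeping a tick at time $u$ with probability $\min\{m,rN_x(u)\}/m$. They form a Poisson process of intensity $\mu\min\{m,rN_x(u)\}$, which vanishes for $u\le x$. The probability that this process has no point in $[0,t]$ is the right side of (3). ∎

## References

[1] A. M. Bedewy, Y. Sun, and N. B. Shroff, "Minimizing the age of information through queues," *IEEE Trans. Inf. Theory*, vol. 65, no. 8, 2019; arXiv:1709.04956.

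[2] A. M. Bedewy, Y. Sun, and N. B. Shroff, "Optimizing data freshness, throughput, and delay in multi-server information-update systems," in *Proc. IEEE ISIT*, 2016; arXiv:1603.06185.

[3] S. Kaul, R. D. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[4] R. D. Yates, Y. Sun, D. R. Brown III, S. K. Kaul, E. Modiano, and S. Ulukus, "Age of information: An introduction and survey," *IEEE J. Sel. Areas Commun.*, vol. 39, no. 5, 2021; arXiv:2007.08564.

[5] A. M. Bedewy, Y. Sun, and N. B. Shroff, "The age of information in multihop networks," arXiv:1712.10061, 2017.

[6] Y. Sun, E. Uysal-Biyikoglu, and S. Kompella, "Age-optimal updates of multiple information flows," arXiv:1801.02394, 2018.

[7] Y. Sun and S. Kompella, "Age-optimal multi-flow status updating with errors: A sample-path approach," arXiv:2310.00243, 2023.

[8] R. D. Yates, "Status updates through networks of parallel servers," in *Proc. IEEE ISIT*, 2018.

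[9] N. Akar and S. Ulukus, "Distribution of age of information in the Erlang loss system," arXiv:2609.39667, 2026.

[10] S. A. Lippman, "Applying a new device in the optimization of exponential queuing systems," *Oper. Res.*, vol. 23, no. 4, 1975.

[11] D. E. Knuth, *The Art of Computer Programming, Vol. 3: Sorting and Searching*, 2nd ed. Addison-Wesley, 1998, Sec. 5.3.4.

[12] M. Shaked and J. G. Shanthikumar, *Stochastic Orders*. Springer, 2007.
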